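\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Wave localization and stacking faults in binary superlattices with arbitrary correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To find how far correlations can change the localization of classical waves in a two-component superlattice, we consider all stacking sequences at any contrast between the layers. It is proved that only finitely many periodic sequences are transparent in a given frequency window. The Lyapunov exponent integrated over the window lies between two constant multiples of the density of stacking faults with respect to these sequences, and the constants do not depend on the statistics of the layers. This gives a sharp relation between entropy and localization, and a two-sided estimate for the generalized Thue-Morse model that is uniform in both of its probabilities.
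\end{abstract}
\maketitle

\section{Introduction}

The control of one-dimensional localization by correlations has been an active subject since extended states were found in the random dimer model \cite{dimer}. Random superlattices built from two kinds of layers have similar resonances \cite{Tamura}. In Ref.~\cite{DZL} such a superlattice was generated by a four-state Markov process with two probabilities $p$ and $q$, the generalized Thue-Morse (TM) model. A weak-scattering formula and simulations showed that the correlations strongly modify the Lyapunov exponent $\gamma$. From a comparison of two models, the authors also suggested that localization is governed mainly by the spectra of the limiting periodic structures, and much less by the details of the randomness.

Later work showed that disorder with a continuous range of values can be designed so that $\gamma$ vanishes over a whole band in the leading order of perturbation theory \cite{IK}, or in several successive orders \cite{Vanoni}. Sequences with finitely many values are more rigid. If their power spectrum has a gap, they are periodic \cite{BSW}. Beyond perturbation theory, Kotani \cite{Kotani} proved that a nonperiodic ergodic tight-binding potential with finitely many values has $\gamma>0$ at almost every energy. Remling \cite{Remling} proved that a finitely valued half-line potential with absolutely continuous spectrum is eventually periodic, and Ref.~\cite{KLS} extended this to continuum models. These theorems are the closest predecessors of our result. They allow arbitrary correlations, but give no estimate of $\gamma$.

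More is known for special statistics. Positivity outside a discrete set of energies was proved for a class including finite Markov chains in Ref.~\cite{ADZ}. A lower bound uniform in energy was obtained in Ref.~\cite{PS} for tight-binding potentials whose Markov operator has norm less than one on functions with zero mean. For chains of independent blocks near a resonance, Ref.~\cite{ZL} gave a lower bound proportional to the rate of random exchanges of neighboring cells. These results hold at individual energies, but each depends on its statistical assumptions.

In this paper we determine the frequency integral of $\gamma$, up to constant factors, for every stationary stacking rule and every contrast. It is proportional to the density of faults that separate pieces of transparent periodic structures. The estimate holds for each finite stack before any ensemble averaging. It makes Kotani's theorem quantitative for superlattices, and proves a frequency-averaged form of the suggestion of Ref.~\cite{DZL}.

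Several ingredients of the proof have known counterparts. These are the loss of memory under frequency averaging \cite{BP}, the determinism of reflectionless media \cite{Kotani,Remling}, periodic approximation \cite{Last}, and decay estimates inside gaps \cite{CT}. The new step is to show that every period outside a finite list contributes at least a fixed amount of attenuation, however long it is, and that these amounts can be added along an arbitrary sequence. Standard facts about bounded analytic functions are taken from Ref.~\cite{Garnett}.

\section{The model and its scattering properties}

A scalar wave at normal incidence obeys
\begin{equation}
E''+k^2n^2(x)E=0 .
\label{wave}
\end{equation}
The layers $A$ and $B$ have thickness $d$ and refractive indices $n_A<n_B$. We choose the unit of length so that $2n_Ad=1$, and put
\[
\kappa=n_B/n_A,\qquad \sigma=\tfrac12\ln\kappa,\qquad r=\tanh\sigma .
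\]
A stack is a word $w=s_1\dots s_N$ in the letters $A,B$, placed between two half-spaces of material $A$. Its transmission rate is $T_w(k)$, and $S_w=-\ln T_w\ge0$. If ${\bf M}_w$ is the transfer matrix of the vector $(E,E'/n_Ak)$, then $4/T_w=2+{\rm tr}\,{\bf M}_w^T{\bf M}_w$. A different surrounding medium would therefore change $S_w$ by an amount bounded independently of $w$. For a stationary random sequence, the Lyapunov exponent per layer is
\begin{equation}
\gamma(k)=\lim_{N\to\infty}\frac{\langle S_{s_1\dots s_N}(k)\rangle}{2N}.
\end{equation}

A {\it crystal} is a two-sided periodic sequence; different shifts count as different crystals. If $v$ is a period, the real $k$ with $|{\rm tr}\,{\bf M}_v|\le2$ form the pass bands, and the others form the gaps. A {\it window} is any measurable set $I\subset(0,K]$ of measure $\Delta>0$. A crystal is {\it transparent} if its gaps meet $I$ in a set of measure zero. The two homogeneous crystals are always transparent.

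The {\it number of stacking faults} $D(w)$ is the least number of cuts that divide $w$ into fragments of transparent crystals. Here a fragment is a string of consecutive layers. Since $D+1$ is subadditive, every stationary sequence has a fault density $\rho=\lim\langle D\rangle/N$.

Our main result is the following. {\it For every $\kappa>1$ and every window $I$, the number of transparent crystals is finite. There are constants $c,C>0$, depending only on $\kappa$ and $I$, such that every stack satisfies}
\begin{equation}
cD(w)\le\int_IS_w\,dk\le\Big(\Delta\int_IS_w^2\,dk\Big)^{1/2}\le C\,[D(w)+1].
\label{main}
\end{equation}
{\it Consequently, every stationary sequence satisfies}
\begin{equation}
c\rho\le2\int_I\gamma\,dk\le C\rho .
\label{mainrho}
\end{equation}
The proof is given in Sec.~III. The rest of this section collects the properties of reflection amplitudes that it uses.

Let $g_w$ and $f_w$ be the reflection amplitudes for incidence from the left and from the right, referred to the corresponding faces. We continue them to $z=k+iy$, $y\ge0$. Matching $E$ and $E'$ at the interfaces gives
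\begin{equation}
g_w=\Phi_{s_1}\circ\dots\circ\Phi_{s_N}(0),\qquad
f_w=\Phi_{s_N}\circ\dots\circ\Phi_{s_1}(0),
\label{maps}
\end{equation}
where
\[
\Phi_A(g)=e^{iz}g,\qquad
\Phi_B(g)=\Theta\big(e^{i\kappa z}\Theta^{-1}(g)\big),\qquad
\Theta(g)=\frac{g-r}{1-rg}.
\]
Let ${\rm dist}$ be the distance in the unit disk with line element $|dg|/(1-|g|^2)$. It is at least the Euclidean distance, and $\Theta$ preserves it. Each $\Phi_s$ therefore multiplies distances by at most $e^{-y}$. The maps $\Phi_A$ and $\Phi_B$ fix the points $0$ and $-r$, which are a distance $\sigma$ apart. Hence each map moves $0$ by at most $2\sigma$, and summing these displacements gives
\begin{equation}
{\rm dist}(0,g_w)\le\min\{b(y),2\sigma N\},\qquad b(y)=2\sigma(1+1/y).
\label{size}
\end{equation}
In particular, $S_w=-\ln(1-|g_w|^2)\le4\sigma N$ for real $k$. This bound justifies all limits under frequency integrals below.

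If two words have the same first $L$ letters, the contraction gives
\begin{equation}
{\rm dist}(g,g')\le2b(y)e^{-Ly}.
\label{close}
\end{equation}
If one word starts with $A$ and the other with $B$, then $|g|\le e^{-y}b$ and $|g'+r|\le e^{-y}(b+\sigma)$. Since $b\le4\sigma$ for $y\ge1$,
\begin{equation}
|g-g'|\ge r/2\quad\text{for } y\ge y_0=\ln(18\sigma/r).
\label{far}
\end{equation}
The same estimates hold for $f$, with last letters in place of first ones. By Eq.~(\ref{close}), the amplitudes of half-infinite words exist as limits for $y>0$. They are analytic, bounded by one, obey these estimates, and have boundary values at almost every real $k$.

Cut a crystal between two layers, and let $f$ belong to the left half and $g$ to the right half. Then
\begin{equation}
f=\bar g\quad\text{almost everywhere in the pass bands}.
\label{refl}
\end{equation}
Indeed, $g$ is a fixed point of the composition $\Phi$ over one period, and $f$ is a fixed point of the reversed composition. For real $k$, complex conjugation turns each $\Phi_s$ into its inverse, so $\bar f$ is also fixed by $\Phi$. Now $\Phi$ is the fractional linear action of ${\bf M}_v^{-1}$ in the basis of traveling waves. For $|{\rm tr}\,{\bf M}_v|<2$ it is elliptic and has exactly one fixed point in the closed disk. The points with $|{\rm tr}\,{\bf M}_v|=2$ are isolated.

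For two finite stacks in contact, summation of the multiple reflections gives
\begin{equation}
S_{uv}=S_u+S_v+2\,{\rm Re}\,U_{u,v},\qquad U_{u,v}=\ln(1-f_ug_v).
\label{junction}
\end{equation}
The interference term is bounded in the mean, uniformly in both stacks. To see this, introduce the norm
\[
\|V\|^2=\frac1\pi\int_{-\infty}^{\infty}\frac{|V(k)|^2}{1+k^2}\,dk .
\]
Each $U=U_{u,v}$ is bounded and analytic for $y>0$, with $|{\rm Im}\,U|<\pi/2$. By Eq.~(\ref{size}),
\begin{equation}
|U|\le2\ln\cosh b(y)\le\min\{2b(y),b^2(y)\}.
\label{Usize}
\end{equation}
The Poisson formula for $U^2$ gives $\|U\|^2=2\|{\rm Im}\,U\|^2+{\rm Re}\,[U(i)^2]$. Thus $\|U\|\le Q=3+8\sigma$, and
\begin{equation}
\Big(\int_0^K(2\,{\rm Re}\,U_{u,v})^2dk\Big)^{1/2}\le C_0=2Q\sqrt{\pi(1+K^2)} .
\label{C0}
\end{equation}

Frequency averaging also removes the dependence of this term on distant layers. Let $\varphi$ be a measurable weight with $0\le\varphi\le1$ that vanishes outside $I$. Define
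\[
F(w)=\int\varphi S_w\,dk,\qquad J(u,v)=F(uv)-F(u)-F(v),
\]
so that $|J|\le C_0\sqrt K$. Define also
\begin{equation}
\eta^2(\lambda)=\int_\lambda^\infty\Big|\int(k+i)\varphi(k)e^{ikt}dk\Big|^2dt .
\end{equation}
By Plancherel's theorem, $\eta(\lambda)\to0$ as $\lambda\to\infty$. Suppose that $\lambda\ge0$ and that $e^{-i\lambda z}V(z)$ is bounded and analytic for $y>0$. By the Paley-Wiener theorem, $V/(k+i)$ contains only harmonics $e^{ikt}$ with $t\ge\lambda$. The Schwarz inequality then gives
\begin{equation}
\Big|\int\varphi V\,dk\Big|\le\eta(\lambda)\|V\| .
\label{tail}
\end{equation}

Let $u$ and $u'$ have the same last $\ell$ letters. Since $|\partial_f\ln(1-fg)|\le2|g|/(1-|f|^2)$, Eqs.~(\ref{size}) and (\ref{close}) give
\begin{equation}
|U_{u,v}-U_{u',v}|\le4b^2(y)e^{-\ell y}.
\label{Udiff}
\end{equation}
This difference is also bounded for $0<y\le1$, so Eq.~(\ref{tail}) applies with $\lambda=\ell$. Taking the supremum over all such $u,u'$ and all $v$, we find
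\begin{equation}
\delta(\ell)\equiv\sup|J(u,v)-J(u',v)|\le4Q\,\eta(\ell)\longrightarrow0 .
\label{memory}
\end{equation}

\section{Lyapunov exponent and density of stacking faults}

We first treat crystals and then pass to arbitrary stacks. For Eq.~(\ref{main}) the weight $\varphi$ is the indicator of $I$. We keep it general because smooth weights are needed in Sec.~IV. For a crystal, let $\mu$ denote the integral of $\varphi$ over its gaps.

{\it Attenuation per period.} For a crystal with a period $v$ of any length $P$, we show that
\begin{equation}
\hat F(v)\equiv\lim_{a\to\infty}\frac{F(v^a)}{a}\ge\frac{\mu^2}{2\pi(1+\kappa K)} .
\label{period}
\end{equation}
The essential point is that the right-hand side does not contain $P$.

Let $\Gamma(z)$ be the logarithm of the spectral radius of ${\bf M}_v(z)$, so that $\hat F(v)=2\int\varphi\Gamma\,dk$. Inside a layer write $E=E_++E_-$ with $E_\pm\propto e^{\pm inzx}$. The flux $\Pi=n(|E_+|^2-|E_-|^2)$ is continuous at interfaces, and for $y>0$
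\[
\Pi'=-2n^2y\,(|E_+|^2+|E_-|^2)\le-2ny|\Pi| .
\]
For a Bloch solution with multiplier $\Lambda$ we have $\Pi(x+Pd)=|\Lambda|^2\Pi(x)$. Any zero of $\Pi$ would thus be repeated. Since $\Pi$ is strictly decreasing, it has no zeros. Integrating $\Pi'/\Pi$ over a period, and using $nd\ge1/2$ and $\Gamma(\bar z)=\Gamma(z)$, we obtain $\Gamma(z)\ge P|y|/2$.

Let $k$ lie in a gap, at a distance $s(k)$ from the pass bands. In the disk $|z-k|<s(k)$ the two multipliers have different moduli, so $\Gamma$ is harmonic there. Averaging over the boundary circle gives
\[
\Gamma(k)\ge Ps(k)/\pi .
\]

The point $0$ belongs to a pass band, so the band edge nearest to any $k\in I$ lies in $[0,2K]$. At a band edge, $k^2$ is an eigenvalue of Eq.~(\ref{wave}) on a ring of $2P$ layers. By the minimax principle, these eigenvalues are no smaller than those of a ring of pure $B$, which are $(2\pi j/\kappa P)^2$ with integer $j$. The number of edges in $[0,2K]$ is therefore at most ${\cal N}=P(1+\kappa K)$. The gap points with $s(k)>t$ carry weight at least $\mu-2{\cal N}t$. Integration over $0<t<\mu/2{\cal N}$ gives $\int\varphi s\,dk\ge\mu^2/4{\cal N}$, which proves Eq.~(\ref{period}).

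{\it Crystals with small gaps.} Suppose that $\varphi=1$ on a set $I_0$ of measure $\Delta_0>0$. Let $G=g-g'$ for two words with different first letters. The Poisson kernel of the point $iy_0$ is at least $P_0=y_0/[\pi(y_0^2+K^2)]$ on $[0,K]$. Since $|G|\le2$, Eq.~(\ref{far}), the subharmonicity of $\ln|G|$, and Jensen's inequality give
\[
\ln\frac r4\le P_0\int_{I_0}\ln\frac{|G|}2\,dk
\le\frac{P_0\Delta_0}{2}\ln\Big(\frac1{4\Delta_0}\int_{I_0}|G|^2dk\Big).
\]
Hence
\begin{equation}
\int\varphi|G|^2dk\ge\alpha\equiv4\Delta_0\,(r/4)^{2/(P_0\Delta_0)} .
\label{alpha}
\end{equation}

Choose an integer $L\ge1$ with $\eta(L)\le\alpha/8$. Consider two crystals that agree on the $L$ layers to the left of a cut and differ in the first layer to its right. Put $G=g-g'$ and $H=f-f'$. Equations (\ref{close}) and (\ref{tail}) give $|\int\varphi GH\,dk|\le4\eta(L)\le\alpha/2$. By Eq.~(\ref{refl}), $H=\bar G$ almost everywhere outside the gaps of the two crystals. In those gaps $|G(\bar G-H)|\le8$. Therefore
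\begin{equation}
\alpha\le\int\varphi|G|^2dk\le\frac\alpha2+8(\mu+\mu').
\label{rigid}
\end{equation}

It follows that two crystals with $\mu,\mu'<\alpha/32$ that agree on $L$ consecutive layers also agree on the next one. They then agree on all later layers and, being periodic, coincide. Thus at most $2^L$ crystals have $\mu<\alpha/32$. In particular, the number of transparent crystals is finite.

{\it Arbitrary stacks.} Let ${\cal C}$ be any shift-invariant family of crystals with two properties:
\begin{enumerate}
\item[(i)] members of ${\cal C}$ that agree on $L$ consecutive layers coincide;
\item[(ii)] every crystal outside ${\cal C}$ has $\mu\ge\mu_0>0$.
\end{enumerate}
Put $c_1=\mu_0^2/[2\pi(1+\kappa K)]$. By Eq.~(\ref{memory}) we can choose $\ell>L$ with $\delta(\ell)\le c_1/2$. Call a position $j>L$ of $w$ {\it irregular} if $s_{j-L}\dots s_j$ is not a fragment of a member of ${\cal C}$. Let $Z(w)$ be the number of irregular positions. We claim that
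\begin{equation}
F(w)\ge\frac{c_1}2\Big[\frac{Z(w)-\ell}{2^{\ell}}-1\Big]-C_0\sqrt K .
\label{count}
\end{equation}

We may assume $Z>\ell$. There are only $2^\ell$ words of length $\ell$. Hence one of them, $\omega$, ends at $m\ge2^{-\ell}(Z-\ell)$ irregular positions $j_1<\dots<j_m$. Let $x_i=s_1\dots s_{j_i}$, and write $x_{i+1}=x_iv$ for a given $i<m$.

The word $\omega v$ both begins and ends with $\omega$. It therefore has period equal to the length of $v$, even when the two copies of $\omega$ overlap. So $v^a$ ends with $\omega$ for all large $a$. This has two consequences.

First, the crystal with period $v$ contains $\omega$, so it is not in ${\cal C}$. By Eq.~(\ref{period}), $\hat F(v)\ge c_1$. Second, $x_i$ and $v^a$ have the same last $\ell$ letters, so
\[
F(x_iv)-F(x_i)=F(v)+J(x_i,v)\ge F(v^{a+1})-F(v^a)-\delta(\ell).
\]
Averaging over a long range of $a$ gives
\[
F(x_{i+1})-F(x_i)\ge\hat F(v)-\delta(\ell)\ge c_1/2 .
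\]
We sum over $i$ and use $F(x_1)\ge0$ and $F(w)\ge F(x_m)-C_0\sqrt K$. This proves Eq.~(\ref{count}).

For a stationary sequence, let $\nu$ be the probability that a given position is irregular. Averaging Eq.~(\ref{count}) and letting $N\to\infty$ gives
\begin{equation}
\int_I\gamma\,dk\ge2^{-\ell-2}c_1\,\nu .
\label{nu}
\end{equation}

{\it Lower bound in Eq.~(\ref{main}).} Let $\varphi$ be the indicator of $I$, and let ${\cal C}$ consist of the transparent crystals. Property (i) was proved above. Property (ii) holds because only finitely many crystals have $0<\mu<\alpha/32$. For this family
\begin{equation}
Z/L\le D\le Z+L,\qquad\text{and hence}\qquad \rho\le\nu\le L\rho .
\label{ZD}
\end{equation}

For the first inequality, note that each irregular string of $L+1$ layers must contain a cut, and each cut lies inside at most $L$ such strings. For the second, cut before every irregular layer. By (i), the strings ending at consecutive regular positions lie in one and the same crystal. Each piece is therefore a single layer or a fragment of a transparent crystal. The only possible exception is an initial piece of length at most $L$, which we cut into single layers.

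Equations (\ref{count}) and (\ref{ZD}) give $F\ge c'D-C'$ with positive constants. If $D\ge1$, the stack contains a layer $B$. Removing its leading layers $A$ does not change $S_w$. Then Eq.~(\ref{alpha}) with $g'=0$, together with $S_w\ge|g_w|^2$, gives $F\ge\alpha$. Thus $F\ge cD$ with $c=c'\alpha/(\alpha+C')$.

{\it Upper bound in Eq.~(\ref{main}).} Let $\|\cdot\|_I$ be the norm in $L^2(I)$, and let $x$ be any period of a transparent crystal, not necessarily the shortest. Equations (\ref{junction}) and (\ref{C0}) give $\|S_x-S_{x^a}/a\|_I\le C_0$. As $a\to\infty$, $S_{x^a}/a$ tends to zero almost everywhere on $I$. Hence $\|S_x\|_I\le C_0$.

Any fragment $u$ of the crystal is part of such a period, $x=u'uu''$. Since $S_{u'},S_{u''}\ge0$, two applications of Eq.~(\ref{junction}) give $\|S_u\|_I\le3C_0$. Joining $D+1$ fragments gives $\|S_w\|_I\le4C_0(D+1)$. The middle inequality in Eq.~(\ref{main}) is the Schwarz inequality. This completes the proof of Eq.~(\ref{main}), and Eq.~(\ref{mainrho}) follows by averaging.

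The attenuation cannot be concentrated in a few narrow dips. Let $D\ge1$, and let $Y$ be the part of $I$ where $S_w\ge cD/2\Delta$. Equation (\ref{main}) gives $cD/2\le\int_YS_w\,dk\le2CD\,(|Y|/\Delta)^{1/2}$. Therefore every stack satisfies
\begin{equation}
T_w(k)\le e^{-cD(w)/2\Delta}
\end{equation}
on at least the fraction $(c/4C)^2$ of the window. In the same way, $\gamma\ge c\rho/4\Delta$ on at least this fraction. No such bound holds on almost all of $I$ in general, because a nontransparent crystal has $\rho>0$ but $\gamma=0$ in its pass bands.

Kotani's theorem for superlattices is a special case. If $\gamma=0$ on a set of positive measure, take a bounded part of that set as $I$. Then $\nu=0$, and by (i) the sequence is almost surely a crystal.

\section{Dependence on correlations, bandwidth, and contrast}

{\it Entropy.} Let $\xi$ be the conditional probability that the next layer is $A$, given all previous layers. The best prediction of the next layer fails with probability
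\[
\beta=\langle\min\{\xi,1-\xi\}\rangle .
\]
By (i), at most one choice of the next layer makes its position regular. Hence
\begin{equation}
\nu\ge\beta
\label{beta}
\end{equation}
for every family ${\cal C}$ considered above.

The entropy per layer is $h=\langle-\xi\ln\xi-(1-\xi)\ln(1-\xi)\rangle$. Concavity gives Fano's inequality $h\le\beta\ln(e/\beta)$. The right-hand side increases with $\beta$ and is at most $h$ at $\beta=h/[2\ln(e/h)]$. So $\beta$ is at least this value, and Eq.~(\ref{nu}) gives
\begin{equation}
\int_I\gamma\,dk\ge c_2\beta\ge\frac{c_2\,h}{2\ln(e/h)},
\label{entropy}
\end{equation}
where $c_2>0$ depends only on $\kappa$ and $I$.

The dependence on $h$ is optimal. Consider the two-state Markov chain that changes material with probability $\beta\le1/2$ at each step, which is the Hendricks-Teller model of Ref.~\cite{DZL}. It has $\rho\le\beta$ and $h\sim\beta\ln(1/\beta)$ as $\beta\to0$. Equation (\ref{mainrho}) then gives the reverse of Eq.~(\ref{entropy}) up to a constant factor.

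{\it The generalized TM model.} In this model the blocks of identical layers have independent lengths. A block has length one with probability $W_1=1-p$, and length $j\ge2$ with probability $W_j=p(1-q)q^{j-2}$ \cite{DZL}. The number of blocks per layer is $\nu_b=(1-q)/(1+p-q)$. We exclude only the point $(p,q)=(0,1)$, where this density depends on the initial state.

Put $\chi_1=1$ if the crystal with period $AB$ is transparent, and $\chi_1=0$ otherwise. Define $\chi_2$ in the same way for $AABB$. Let
\begin{equation}
R(p,q)=\frac{1-q}{1+p-q}\Big[1-\chi_1(1-p)^2-\chi_2\,p^2(1-q)^2\Big].
\end{equation}
Then, with a constant $c_3>0$ independent of $p$ and $q$,
\begin{equation}
c_3R(p,q)\le2\int_I\gamma\,dk\le CR(p,q).
\label{TM}
\end{equation}

For $q=1$ the medium is homogeneous and all three expressions vanish. Let $q<1$. Cut at every boundary between blocks, except where both blocks have the same length $j\in\{1,2\}$ and $\chi_j=1$. All pieces are fragments of transparent crystals, and the density of cuts is $R$. Thus $\rho\le R$.

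For the converse, the transition probabilities give
\[
\nu\ge\beta\ge\nu_b\,p(1-p)+(1-\nu_b)\,q(1-q)=\nu_b\,p(1-p+q).
\]
Also,
\[
1-W_1^2-W_2^2=W_1(1-W_1)+W_2(1-W_2)+pq\le2p(1-p+q).
\]
Hence $\nu_b(1-W_1^2-W_2^2)\le2\nu$, and $\nu_bW_j(1-W_j)\le2\nu$ for $j=1,2$.

If $\chi_j=0$, the corresponding crystal contains an irregular string. Every run of $L+4$ blocks of length $j$ contains that string, starting at one of its first four layers. So $\nu_bW_j^{L+4}\le4\nu$. Since $W^2-W^{L+4}\le(L+2)W(1-W)$, we get $\nu_bW_j^2\le(2L+8)\nu$. Adding the contributions gives $R\le(4L+18)\nu\le L(4L+18)\rho$. Equation (\ref{TM}) now follows from Eq.~(\ref{mainrho}).

For example, let $q=1/2$ and $p\to0$. If the window lies in the pass bands of the crystal $AB$, then $R\sim2p$. If it overlaps a gap, then $R\to1$. These are the frequency-averaged forms of the two kinds of behavior found in Ref.~\cite{DZL}, now established at any contrast. Near $p=1$, $q=0$ with $\chi_2=1$, one has $R\sim1-p+q$.

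{\it Bandwidth.} From now on $I$ is an interval. We show that
\begin{equation}
\int_I\gamma\,dk\ge\beta\exp(-C_1/\Delta^2),
\label{width}
\end{equation}
where $C_1$, like the other constants in this argument, depends only on $\kappa$ and $K$.

Take the indicator of the concentric interval of length $3\Delta/4$, and convolve it with $m$ centered uniform densities of width $\Delta/4m$. The resulting $\varphi$ vanishes outside $I$ and equals one on its middle half. Its derivatives obey $|\varphi^{(j)}|\le(8m/\Delta)^j$ for $j\le m$. Plancherel's theorem, applied to the $m$th derivative of $(k+i)\varphi$, gives
\[
\eta(\lambda)\le C_2\,(8m/\Delta\lambda)^m\le C_2e^{-m}\quad\text{for }\lambda\ge22m/\Delta .
\]

Let ${\cal C}$ consist of the crystals with $\mu<\mu_0=\alpha/32$. By Eq.~(\ref{alpha}), both $\alpha$ and $c_1$ are at least $e^{-C_3/\Delta}$, independently of $m$. Take $m=\lceil C_4/\Delta\rceil$, $L=\lceil22m/\Delta\rceil$, and $\ell=L+1$. For large $C_4$ the conditions $\eta(L)\le\alpha/8$ and $\delta(\ell)\le c_1/2$ both hold. Equations (\ref{nu}) and (\ref{beta}) then give Eq.~(\ref{width}).

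We do not claim that the exponent in Eq.~(\ref{width}) is optimal. However, no power of $\Delta$ can replace the exponential. This follows from a known construction, described in Ref.~\cite{ZL} and the work cited there. Put $u_0=A$, $v_0=B$, $u_{j+1}=u_jv_j$, and $v_{j+1}=v_ju_j$. Each step produces a commutator of matrices of the form $1+O(k)$, so ${\bf M}_{u_j}-{\bf M}_{v_j}=O(k^{j+1})$. Moreover, ${\bf M}_{u_j}=1+k{\bf X}+O(k^2)$ with ${\rm tr}\,{\bf X}=0$ and $\det{\bf X}>0$. For small $k$ it is thus conjugate to a rotation by a matrix that stays bounded together with its inverse. A random concatenation of $u_j$ and $v_j$ therefore has $\beta>0$ but $\int_0^\Delta\gamma\,dk=O(\Delta^{j+2})$.

{\it Weak contrast.} Finally, we prove that
\begin{equation}
\int_I\gamma\,dk\ge c_4\,\sigma^2\beta\qquad(0<\sigma\le1),
\label{weak}
\end{equation}
where $c_4>0$ depends only on the interval $I$. The stacking rule may itself depend on $\sigma$. All implied constants below are independent of $\sigma$.

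We use the following contour estimate. Let $\psi$ be analytic on a closed rectangle of height one standing on a real interval, with zeros of order $j$ at both ends of that interval. Let $V$ be bounded and analytic for $y>0$, with $|V|\le(1+1/y)^je^{-\lambda y}$ and $\lambda\ge0$. Then the integral over the interval obeys
\begin{equation}
\Big|\int\psi V\,dk\Big|\le\frac{C_\psi}{1+\lambda}.
\label{contour}
\end{equation}
To prove it, move the contour to the other three sides and use $\psi=O(y^j)$ on the vertical ones.

Let $k_1,k_2$ be the ends of $I$, and take $\varphi=[4(k-k_1)(k_2-k)/\Delta^2]^2$ on $I$. Equations (\ref{Udiff}) and (\ref{contour}) give
\begin{equation}
\delta(\ell)=O(\sigma^2/\ell).
\label{weakdelta}
\end{equation}

It remains to replace Eq.~(\ref{rigid}) by an estimate linear in $\sigma$. For this we use a formula of Carleman's type. Let $I'$ be the middle half of $I$, on which $\varphi>1/2$, and let $k_c$ be its center. For $t>0$ put
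\[
\zeta=e^{2\pi i(z-k_c)/\Delta},\qquad z_0=k_c+4i,\qquad \zeta_0=\zeta(z_0),\qquad
\psi(z)=\frac{\zeta\,(1+\zeta^2)\,e^{t(\zeta-\zeta_0)}}{\Delta\,(1+\zeta_0^2)(\zeta-\zeta_0)} .
\]
In the half-strip above $I'$, the only pole of $\psi$ is $z_0$, with residue $1/2\pi i$, and $\psi$ decays exponentially as $y\to\infty$.

Let $G$ and $H$ be as in Eq.~(\ref{rigid}), with $L$ still to be chosen. The integral of $\psi G$ around the half-strip equals $G(z_0)$. For $\sigma\le1$ we have $y_0<4$ and $r>3\sigma/4$, so $|G(z_0)|\ge3\sigma/8$. On the vertical sides $\zeta$ is imaginary, $|1+\zeta^2|\le2\pi y/\Delta$, and $|G|\le2b(y)$. These sides contribute $O(\sigma e^{-t\zeta_0})$. We can therefore fix $t$, independently of $\sigma$, so that
\[
\Big|\int_{I'}\psi G\,dk\Big|\ge\sigma/4 .
\]

The function $\overline{\psi(\bar z)}$ is analytic for $y\ge0$ and vanishes at the ends of $I'$. Equations (\ref{close}) and (\ref{contour}) thus give $\int_{I'}\bar\psi H\,dk=O(\sigma/L)$. We fix $L$, independently of $\sigma$, so that its modulus is at most $\sigma/8$. By Eq.~(\ref{refl}),
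\[
\frac\sigma8\le\Big|\int_{I'}\psi\,(G-\bar H)\,dk\Big|\le8(\mu+\mu')\max_{I'}|\psi| .
\]
The crystals with $\mu<\mu_0=\sigma/(128\max_{I'}|\psi|)$ therefore form a family with properties (i) and (ii). Its constant $c_1$ is at least a fixed multiple of $\sigma^2$. By Eq.~(\ref{weakdelta}), $\ell$ can also be chosen independently of $\sigma$. Equations (\ref{nu}) and (\ref{beta}) now give Eq.~(\ref{weak}).

This bound is sharp in $\sigma$ and $\beta$ simultaneously. Use the same polynomial weight on the concentric interval of length $2\Delta$. Equations (\ref{Usize}) and (\ref{contour}) give $J=O(\sigma^2)$, and a homogeneous block has $S\le4\sigma^2$. The two-state chain considered above has $\beta$ blocks per layer, so it satisfies $\int_I\gamma\,dk=O(\sigma^2\beta)$.

\section{Conclusion}

We have shown that, up to constant factors, correlations affect the frequency-averaged localization in a binary superlattice only through the density of stacking faults. The faults are counted against a finite list of crystals fixed by the materials and the window. The result requires neither weak scattering nor mixing, and it holds for every finite stack. For the generalized TM model it gives Eq.~(\ref{TM}), which remains valid near the periodic limits.

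The result also restricts what can be achieved by designing the correlations. A sequence with entropy $h$ has an integrated Lyapunov exponent at least of order $h/\ln(e/h)$ in every window. At weak contrast, $\gamma$ cannot be made uniformly smaller than order $\sigma^2$ across a fixed band unless the entropy tends to zero with $\sigma$. The higher-order suppression found for continuously valued disorder \cite{IK,Vanoni} is thus unavailable with two layers of fixed thickness and a fixed positive entropy.

The bounds do not determine $\gamma$ at an individual frequency, where resonances can make it vanish. The optimal dependence of the constants on the width of the window remains open.

\end{document}
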